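\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\bC{{\mathbb C}}
\def\NN{{\mathbb N}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\cD{\mathcal{D}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\supp{\operatorname{supp}}
\def\eps{{\varepsilon}}
\def\a{{\alpha}}
\def\b{{\beta}}
\def\ph{{\varphi}}
\def\ha{{\hat a}}
\def\hA{{\hat A}}
\def\tP{\tilde{P}}

\begin{document}

\title[Sharp localization of tensor product Jacobi kernels]
{Sharp localization of kernels induced by tensor product Jacobi polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The decay of tensor product Jacobi kernels on $[-1,1]^d$ is described in terms of the
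Fourier transform of the cutoff function. If the cutoff function is constant in the normal
direction near the coordinate planes, then for all Jacobi parameters the kernels decay with
order $\sigma>d$ if and only if the Fourier transform does. For general cutoff functions and
parameters at least $-1/2$, necessary conditions are found which are sufficient up to a
factor $\ln^d$, and this factor is sharp. Also, the exact boundary conditions for $C^k$ cutoff
functions are determined, and sub-exponential localization is obtained for cutoff functions of
first kind. Finally, it is shown that the Bernstein estimate for nonlinear approximation from
Jacobi needlets is false. The last two results answer questions of Ivanov, Petrushev and Xu.
\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

In this article we study which cutoff functions give rise to localized kernels for tensor
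product Jacobi expansions, and how fast these kernels decay. The theory of needlets and of weighted
Triebel-Lizorkin and Besov spaces on $[-1,1]^d$, built by Ivanov, Petrushev and Xu \cite{IPX2},
rests on such kernels. We sharpen the localization theorems of \cite{IPX2},
prove their converses, and settle two problems left open there.

\subsection{The localization problem}

Let $\a_j,\b_j>-1$ for $1\le j\le d$, and let $\tP_\nu$, $\nu\in\NN_0^d$, be the tensor product
Jacobi polynomials, orthonormal with respect to
$w(x):=\prod_j(1-x_j)^{\a_j}(1+x_j)^{\b_j}$.
By a {\bf cutoff function} we mean any continuous $\hA:[0,\infty)^d\to\bC$ supported in $[0,2]^d$.
It induces the kernels
\begin{equation}\label{def-Lambda}
\Lambda_n(x,y):=\sum_{\nu\in\NN_0^d}\hA\Big(\frac{\nu}{n}\Big)\tP_\nu(x)\tP_\nu(y),
\quad n\in\NN.
\end{equation}
Set $\rho(x,y):=\max_j|\arccos x_j-\arccos y_j|$ and
\begin{gather*}
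W(n;x):=\prod_{j=1}^d(1-x_j+n^{-2})^{\a_j+1/2}(1+x_j+n^{-2})^{\b_j+1/2},\\
\Lambda_n^*(x,y):=n^{-d}\sqrt{W(n;x)W(n;y)}\,\Lambda_n(x,y).
\end{gather*}
We say that $\hA$ {\bf localizes at the rate} $\omega$ if
$$
|\Lambda_n^*(x,y)|\le c\,\omega(n\rho(x,y)),\quad x,y\in[-1,1]^d,\; n\in\NN,
$$
and that it {\bf localizes with order} $\sigma$ if this holds with $\omega(r)=(1+r)^{-\sigma}$.
Two conditions from \cite{IPX2} will be used throughout.

\smallskip\noindent
{\bf First Boundary Condition.} {\em $D_\ell^m\hA(t)=0$ whenever $t_\ell=0$, $1\le\ell\le d$, $m\ge1$.}

\smallskip\noindent
{\bf Second Boundary Condition.} {\em For some $c_*>0$ and each $\ell$, $\hA(t)$ is independent of
$t_\ell$ for $0\le t_\ell\le c_*$.}

\smallskip\noindent
A $C^\infty$ cutoff function obeying the first of these is called {\bf admissible} (of first kind).

The main localization result of \cite{IPX2}, Theorem~4.1 there, assumes $\a_j,\b_j\ge-1/2$.
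It gives order $k$ when $\hA\in C^{3k-1}$ and the normal derivatives of orders $1,\dots,3k-1$ vanish on
the coordinate planes. It builds on the univariate results in \cite{BD,PX,IPX1}; see also
\cite[Theorem~2.6.7]{DX}. Univariate kernels with cutoff functions of finite smoothness,
constant near zero, are studied further in \cite{Mh,WSW}.

A different approach is the heat kernel calculus of \cite{CKP,KP}, extended to products in \cite{GKP}.
It applies to the Jacobi operator $L$ for all $\a,\b>-1$. For even compactly supported
$f\in C^k$ and sufficiently large $k$, it shows that the kernel of $f(\sqrt L/n)$ decays with order $k$.
Thus for cutoff functions constant near zero and large $k$, the passage from $C^{3k-1}$ to $C^k$
should be regarded as known. For Chebyshev polynomials the Poisson summation formula relates
$\Lambda_n$ directly to the Fourier transform of the cutoff function, and this yields necessary
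conditions \cite[\S2]{IPX1}. We know of no such criterion for general Jacobi weights, even for $d=1$.

\subsection{The main results}

Extend $\hA$ to $\RR^d$ so that it is even in each variable, and let
$a(u):=\int_{\RR^d}\hA(t)e^{-iu\cdot t}dt$. The relevant conditions are
\begin{gather}
|a(u)|\le c(1+\|u\|)^{-\sigma},\quad u\in\RR^d,\label{F}\\
\int_\RR u_\ell^m\,a(u)\,du_\ell\equiv0\quad\mbox{for all integers } 1\le m<\sigma-1.\label{M}
\end{gather}
Condition \eqref{M} is a weak form of the First Boundary Condition in the $\ell$th variable.

\smallskip\noindent
{\bf The Fourier criterion.}
{\em Let $\a_j,\b_j>-1$ and $\sigma>d$. A cutoff function obeying the Second Boundary Condition
localizes with order $\sigma$ if and only if \eqref{F} holds.}

\smallskip
This may exceed the smoothness of $\hA$ by $d$ orders. For instance,
$\|t-t^0\|_2^\lambda\,\eta(t)$ with $\lambda>0$ and $\eta\in C_0^\infty((0,2)^d)$ localizes with order
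$\lambda+d$. The criterion fails for $\sigma\le d$.

For an arbitrary cutoff function, localization with order $\sigma>d$ implies \eqref{F}, and it implies
\eqref{M} for each $\ell$ with $\a_\ell+\b_\ell\ne-1$. Conversely, if $\a_j,\b_j\ge-1/2$,
these conditions give the rate
$$
(1+r)^{-\sigma}\ln^d(2+r).
$$
This rate is best possible, already for Legendre polynomials, and the restriction on $\a_j,\b_j$
cannot be dropped. See Theorems~\ref{thm:Fourier}, \ref{thm:nec} and \ref{thm:sharp}.

\smallskip\noindent
{\bf Cutoff functions in \boldmath $C^k$.}
{\em For every $k\ge1$ and $\a_j,\b_j\ge-1/2$, a cutoff function in $C^k$ localizes with order $k$ if its
normal derivatives of orders $1,\dots,k-2$ vanish on the coordinate planes.}

\smallskip
Here $k$ cannot be increased, and each of the boundary conditions is necessary, except in variables
with the Chebyshev weight. With one more vanishing derivative the result holds for all
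$\a_j,\b_j>-1$ (Theorem~\ref{thm:Ck}). Our constants grow only geometrically in $k$. Hence
sub-exponential localization holds for admissible cutoff functions of first kind with ``small"
derivatives (Corollary~\ref{cor:subexp}), which was left open in \cite[Remarks~2.8 and 3.3]{IPX2}.

\smallskip\noindent
{\bf The Bernstein estimate.}
In \cite[\S9]{IPX2} a Jackson estimate is given for nonlinear approximation from needlets,
and the companion Bernstein estimate is posed as an open problem.
{\em We show that it fails for every needlet system considered there, in every dimension}
(Theorem~\ref{thm:Bernstein}).

\subsection{Outline of the paper}

In \S\ref{moments} we represent Jacobi polynomials and Christoffel-Darboux kernels, as functions of the
degree, by moments of measures with sharp bounds on their mass and support. This reduces localization to
estimates for power series, which are carried out in \S\ref{sufficient}. Necessary conditions and
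counterexamples occupy \S\ref{necessary}. The Bernstein estimate is treated in \S\ref{nonlinear}, and
\S\ref{discussion} lists what remains open.

\smallskip\noindent
{\bf Notation.}
We write $\|u\|:=\max_j|u_j|$, $|u|:=\sum_j|u_j|$, $u=(u_1,u')$ and $D_j:=\partial/\partial t_j$.
The coordinate vectors are $e_j$, and $\|\cdot\|_p$ is the (quasi-)norm of $L^p([-1,1]^d,w)$.
Positive constants $c$ may change from line to line and never depend on $n$, $x$, $y$.
The relation $A\sim B$ means $c^{-1}A\le B\le cA$.

\section{Univariate Jacobi polynomials as moment sequences}\label{moments}

In this section $d=1$ and $\a,\b>-1$. We write $P_k=P_k^{(\a,\b)}$ for the Jacobi polynomials in
the standard normalization, so that $\tP_k=h_k^{-1/2}P_k$, where \cite[(4.3.3)]{Sz}
$$
h_k=\frac{2^{\a+\b+1}}{2k+\a+\b+1}\,\frac{\Gamma(k+\a+1)\Gamma(k+\b+1)}{\Gamma(k+1)\Gamma(k+\a+\b+1)},
\quad k\ge1.
$$
Put $\kappa:=0$ if $\a,\b\ge-1/2$ and $\kappa:=1$ otherwise. Also, let
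$$
v_n(z):=1+n\max\{0,1-|z|\},\qquad U_n:=\{z\in\bC:|z|\le e^{6/n}\}.
$$

\subsection{An algebra of sequences}

The set
$$
S:=\{0\}\cup\{e^{-\tau+iu}:\tau\ge0,\ |u|\le5\tau\}
$$
is a compact multiplicative semigroup in the closed unit disc. Denote by $\cM$ the set of all sequences
$b_k=\int_Sz^kd\mu(z)$, $k\ge0$, with $\mu$ a complex measure. Define
$$
\|b\|_\cM:=\inf\int_Sd|\mu|,\qquad \|b\|_{(n)}:=\inf\int_Sv_n^{-\kappa/2}d|\mu|,
$$
where $\mu$ runs over the representing measures. Multiplicative convolution of measures shows that $\cM$
is a Banach algebra under termwise multiplication. Since $v_n(zz')\ge v_n(z)\ge1$ on $S$,
\begin{equation}\label{module}
\|b\|_{(n)}\le\|b\|_\cM\quad\mbox{and}\quad\|bb'\|_{(n)}\le\|b\|_\cM\|b'\|_{(n)}.
\end{equation}

We say that a positive sequence $(g_k)_{k\ge0}$ has {\em order} $\gamma$ if $g_k\sim(k+1)^\gamma$ and, for
large $k$, $g_k$ is a constant times a finite product of real powers of quotients
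$\Gamma(k+A)/\Gamma(k+B)$, $A,B\in\RR$. For example, $h_k^{-1/2}$ has order $1/2$, and
$(\gamma+1)_k/k!$ has order $\gamma$ if $\gamma>-1$.

\begin{lemma}\label{lem:gamma}
If $(g_k)$ has order $\gamma$, then $((k+1)^{-\gamma}g_k)\in\cM$.
\end{lemma}

\noindent{\bf Proof.}
The circle $|z|=1/e$ lies in $S$. Hence $\cM$ contains every sequence which is $O(e^{-2k})$,
and finitely many terms may be altered at will. Let
$$
q(t):=\frac{e^{-Bt}-e^{-At}}{1-e^{-t}}+(B-A)e^{-t},
$$
so that $q(t)=O(t)$ as $t\to0$. Gauss's formula for $\Gamma'/\Gamma$ gives, for large $k$,
$$
\ln\frac{\Gamma(k+A)(k+1)^{B-A}}{\Gamma(k+B)}=-\int_0^\infty e^{-kt}q(t)\frac{dt}{t}
=-\int_0^2e^{-kt}q(t)\frac{dt}{t}+O(e^{-2k}).
$$
Indeed, the first two expressions have the same derivative in $k$ and tend to zero. Thus
$\ln[(k+1)^{-\gamma}g_k]$ belongs to the Banach algebra $\cM$, and so does its exponential.
$\qed$

\begin{lemma}\label{lem:atoms}
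Let $\zeta=\tau+iu$, $0<\tau\le3$, $|u|\le2\tau$, and $b_k:=((k+1)\tau)^\gamma e^{-k\zeta}$.

$(i)$ If $\gamma\ge0$, then $\|b\|_\cM\le c(\gamma)$.

$(ii)$ If $\gamma=\a+1/2$ and $\tau\ge\delta/n$, $\delta>0$, then $\|b\|_{(n)}\le c(\a,\delta)$.
\end{lemma}

\noindent{\bf Proof.}
(i) We may assume $\gamma>0$. Fix an integer $l>\gamma$ and let $t\ge0$. The circle with center $\zeta+t$ and radius
$(\tau+t)/2$ lies in the cone $|{\rm Im}\,\xi|\le5\,{\rm Re}\,\xi$. By Cauchy's formula for the $l$th derivative
of $e^{-(k+1)\xi}$, the sequence $(k+1)^le^{-(k+1)(\zeta+t)}$ is represented by a measure on $S$ of mass at most
$c(\tau+t)^{-l}$. Now
$$
(k+1)^\gamma e^{-(k+1)\zeta}=\frac1{\Gamma(l-\gamma)}\int_0^\infty t^{l-\gamma-1}(k+1)^le^{-(k+1)(\zeta+t)}dt
$$
has norm at most $c\tau^{-\gamma}$, and $|e^\zeta|\le e^3$.

(ii) By (i) we may assume $-1/2<\gamma<0$, and then $\kappa=1$. From
$b_k=\frac{\tau^\gamma}{\Gamma(-\gamma)}\int_0^\infty t^{-\gamma-1}e^{-t}e^{-k(\zeta+t)}dt$ we get
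$$
\|b\|_{(n)}\le c\tau^\gamma\int_0^\infty\frac{t^{-\gamma-1}e^{-t}\,dt}{(1+n(1-e^{-t}))^{1/2}}
\le c(n\tau)^\gamma\le c.\qed
$$

\subsection{Representation of the polynomials}

The next proposition is the key to our upper bounds. Its proof is a version, uniform in $x$, of Darboux's
method \cite[\S8.4]{Sz}, with contours as in the singularity analysis of \cite{FO}.

\begin{proposition}\label{prop:rep}
Let $n\ge1$ and $x=\cos\theta$, $0\le\theta\le\pi$. There exist $\zeta_\pm\in\bC$ with
$|\zeta_\pm\mp i\theta|\le3/n$ and $b^\pm\in\cM$ with $\|b^\pm\|_{(n)}\le c(\a,\b)$ such that
$$
\sqrt{W(n;x)}\,\tP_k(x)=e^{k\zeta_+}b_k^++e^{k\zeta_-}b_k^-,\quad k\ge0.
$$
\end{proposition}

\noindent{\bf Proof.}
Since $P_k^{(\a,\b)}(x)=(-1)^kP_k^{(\b,\a)}(-x)$, we may assume $\theta\le\pi/2$. By \cite[(4.4.5)]{Sz},
$$
G(z):=\sum_{k=0}^\infty P_k(x)z^k=2^{\a+\b}R^{-1}(1-z+R)^{-\a}(1+z+R)^{-\b},
$$
where $R:=(1-ze^{i\theta})^{1/2}(1-ze^{-i\theta})^{1/2}$. Note that
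\begin{equation}\label{conj}
(1-z)^2-R^2=-2z(1-x),\qquad(1+z)^2-R^2=2z(1+x).
\end{equation}
Hence $1\pm z+R\ne0$ in the plane cut along the rays $e^{\pm i\theta}[1,\infty)$, and $G$ is analytic there.

Suppose $|z|\le e^2$ and the segment $[0,z]$ is at distance greater than $K_0\theta$ from $1$, where $K_0>1$
is a large absolute constant. By \eqref{conj} and continuity along the segment,
$R=(1-z)(1+O(\theta^2|1-z|^{-2}))$. Therefore, for such $z$,
\begin{equation}\label{far}
|G(z)-(1-z)^{-\a-1}|\le c\theta^2|1-z|^{-\a-3}.
\end{equation}
We shall repeatedly use that $|1-e^\xi|\sim|\xi|$ for $|{\rm Re}\,\xi|\le3$, $|{\rm Im}\,\xi|\le3\pi/2$.

\smallskip
{\em Case 1}: $\theta\le\delta/n$, where $\delta\in(0,1)$ is a small absolute constant.
Consider the closed contour $z=e^{\tau-2/n+iu}$, where $\tau:=|u|/2+1/n$, $|u|\le\pi$.
On it $|1-z|\sim\tau$, and $[0,z]$ is at distance at least $c\tau$ from $1$. We fix $\delta$ so that \eqref{far} applies.
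Then $E(z):=G(z)-(1-z)^{-\a-1}$ is analytic inside the contour, $|E(z)|\le cn^{-2}\tau^{-\a-3}$ on it, and
$$
e^{-2k/n}P_k(x)=\frac{(\a+1)_k}{k!}e^{-2k/n}+\frac1{2\pi i}\oint E(z)e^{-k(\tau+iu)}\frac{dz}{z}.
$$
Multiply by $\sqrt{W(n;x)}\,h_k^{-1/2}$ and note that $\sqrt{W(n;x)}\sim n^{-\a-1/2}$.
The first term has bounded norm $\|\cdot\|_{(n)}$ by \eqref{module} and Lemmas~\ref{lem:gamma} and \ref{lem:atoms}(ii).
By Lemma~\ref{lem:gamma} and Lemma~\ref{lem:atoms}(i) with $\gamma=1/2$, the $\cM$-norm of the second is at most
$$
cn^{-\a-5/2}\int_{-\pi}^\pi\tau^{-\a-7/2}du\le c.
$$
This proves the claim with $\zeta_+=2/n$ and $b^-=0$.

\smallskip
{\em Case 2}: $\delta/n<\theta\le\pi/2$. Now $\sqrt{W(n;x)}\sim\theta^{\a+1/2}$.
The function $H_\pm(z):=(1-ze^{\pm i\theta})^{1/2}G(z)$ has a limit $A_\pm$ as $z\to e^{\mp i\theta}$ in the
cut plane, and $|A_\pm|\sim\theta^{-\a-1/2}$. Set
$$
E(z):=G(z)-(1-ze^{-\theta})^{-\a-1}
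-\sum_\pm A_\pm\big[(1-ze^{\pm i\theta})^{-1/2}-(1-ze^{-\theta})^{-1/2}\big].
$$
This time we use the contour $z=e^{\tau+iu}$, where $\tau:=\frac12\big||u|-\theta\big|$, $|u|\le\pi$.
It passes through $e^{\pm i\theta}$ and leaves $e^\theta$ outside. With $K:=2\pi K_0$ we claim that on the contour
\begin{equation}\label{est-E}
|E(z)|\le\begin{cases}
c\theta^{-\a-1},&|u|\le K\theta,\\
c\theta|u|^{-\a-2}+c\theta^{1/2-\a}|u|^{-3/2},&|u|>K\theta.
\end{cases}
\end{equation}

If $|u|>K\theta$, then $[0,z]$ is at distance at least $|u|/\pi$ from $1$. So \eqref{est-E} follows from \eqref{far}
and the bound $|(1-ze^\xi)^{-\gamma}-(1-z)^{-\gamma}|\le c\theta|u|^{-\gamma-1}$, valid for $|\xi|\le\theta$.

For $|u|\le K\theta$ we may assume by symmetry that $u\le0$. Put $z_0:=e^{-i\theta}$. On this arc
$$
|1-ze^{-i\theta}|\sim|1-ze^{-\theta}|\sim\theta,\qquad|R|^2\sim\theta|z-z_0|,\qquad|1-z\pm R|\le c\theta.
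$$
Then \eqref{conj} gives $|1-z+R|\sim\theta$ and $|1+z+R|\sim1$. Consequently, $|H_+|\sim\theta^{-\a-1/2}$ and,
since $R'=(z-x)/R$,
$$
|H_+'/H_+|\le c\theta^{-1}(1+|R'|)\le c(\theta|z-z_0|)^{-1/2}.
$$
Integration along the arc yields $|H_+(z)-A_+|\le c\theta^{-\a-1}|z-z_0|^{1/2}$, that is,
$$
|G(z)-A_+(1-ze^{i\theta})^{-1/2}|\le c\theta^{-\a-1}.
$$
Each of the remaining terms of $E$ obeys the same bound on this arc. Thus \eqref{est-E} holds.

Inside the contour $E$ is analytic, and it is $O(|z-e^{\pm i\theta}|^{-1/2})$ near $e^{\pm i\theta}$. Cauchy's formula gives
$$
P_k(x)=\frac{(\a+1)_k}{k!}e^{-k\theta}+\frac{(1/2)_k}{k!}\sum_\pm A_\pm(e^{\pm ik\theta}-e^{-k\theta})
+\frac1{2\pi i}\oint E(z)z^{-k}\frac{dz}z.
$$
Multiply by $\theta^{\a+1/2}h_k^{-1/2}$ and write $e^{-k\theta}=e^{ik\theta}e^{-k(\theta+i\theta)}$.
By Lemmas~\ref{lem:gamma} and \ref{lem:atoms}, the first two terms have the required form with $\zeta_\pm=\pm i\theta$.
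In the integral, for $\pm u\ge0$ we have $z^{-k}=e^{\mp ik\theta}e^{-k(\tau+i(u\mp\theta))}$ and $|u\mp\theta|=2\tau$.
By the same lemmas and \eqref{est-E}, it contributes to $b^\pm$ sequences of $\cM$-norm at most
$$
c\theta^{\a+1/2}\int_{-\pi}^\pi|E(z)|\tau^{-1/2}du\le c.\qed
$$

\subsection{Representation of the Christoffel-Darboux kernels}

Denote $K_k(x,y):=\sum_{j=0}^k\tP_j(x)\tP_j(y)$.

\begin{theorem}\label{thm:rep}
Let $n\ge1$, $x,y\in[-1,1]$ and $\rho:=\rho(x,y)$. There is a measure $\mu$ on $U_n$ such that for all $k\ge0$
\begin{equation}\label{rep-PP}
\sqrt{W(n;x)W(n;y)}\,\tP_k(x)\tP_k(y)=\int z^kd\mu(z),\qquad\int v_n^{-\kappa}d|\mu|\le c.
\end{equation}
If $n\rho\ge72$, there is a measure $\mu'$ on $\{z\in U_n:|1-z|\ge\rho/24\}$ such that for all $k\ge0$
\begin{equation}\label{rep-K}
\sqrt{W(n;x)W(n;y)}\,K_k(x,y)=\int z^kd\mu'(z),\qquad\int v_n^{-\kappa}d|\mu'|\le\frac c\rho.
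\end{equation}
Here $c$ depends only on $\a$ and $\b$.
\end{theorem}

\noindent{\bf Proof.}
Let $x=\cos\theta$, $y=\cos\ph$, and multiply the two representations from Proposition~\ref{prop:rep}.
The resulting measure is carried by the points
$$
z=e^{\zeta+i\psi}z'z'',\qquad|\zeta|\le6/n,\quad\psi=\pm\theta\pm\ph,\quad z',z''\in S.
$$
They lie in $U_n$ and satisfy $v_n(z')v_n(z'')\le cv_n(z)^2$. This proves \eqref{rep-PP}.

Assume $n\rho\ge72$. The distance from $\psi$ to $2\pi\ZZ$ is at least $\rho$. So if $z'z''=e^{-\tau+iu}$ with
$|u|\le5\tau$, every logarithm of $z$ has modulus at least $\max\{\tau,\rho-5\tau\}-6/n\ge\rho/12$.
Hence all these points satisfy $|1-z|\ge\rho/24$.

By symmetry we may assume $\theta+\ph\le\pi$, and then $|x-y|\ge c(\theta+\ph)\rho$.
Let $Q_k$ be the orthonormal Jacobi polynomials with parameters $(\a+1,\b)$.
Inserting \cite[(4.5.4)]{Sz} in the Christoffel-Darboux formula \cite[(4.5.2)]{Sz}, we obtain
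$$
(x-y)K_k(x,y)=g_k\big[(1-y)\tP_k(x)Q_k(y)-(1-x)Q_k(x)\tP_k(y)\big],
$$
where $(g_k)$ has order $0$ and therefore lies in $\cM$. Proposition~\ref{prop:rep} applies to $Q_k$ with
$(1-x+n^{-2})W(n;x)$ in place of $W(n;x)$, and passing to $\a+1$ does not increase $\kappa$.
Also, $(1-x)(1-x+n^{-2})^{-1/2}\le\theta$. Multiplying as above, we get a measure carried by points of the same form, with
$\int v_n^{-\kappa}d|\mu'|\le c(\theta+\ph)/|x-y|\le c/\rho$.
$\qed$

\section{Localization of tensor product Jacobi kernels}\label{sufficient}

We return to $d\ge1$ and denote by $\kappa_j$ the value of $\kappa$ for the pair $(\a_j,\b_j)$.

\subsection{Reduction to power series}

Set $V(z):=\prod_jv_n(z_j)^{\kappa_j}$ and
$$
F_\ell(z):=\sum_{\nu\in\NN_0^d}\Big[\hA\Big(\frac\nu n\Big)-\hA\Big(\frac{\nu+e_\ell}n\Big)\Big]z^\nu,
\quad z\in\bC^d.
$$
Considering separately $n(1-|z|)\ge1$ and $n(1-|z|)<1$, one sees that
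\begin{equation}\label{geom}
\sum_{0\le j<2n+k}|z|^j\le\frac{ce^{7k}n}{v_n(z)},\quad z\in U_n,\;k\ge0,
\end{equation}
with an absolute constant $c$.

\begin{proposition}\label{prop:transfer}
For any cutoff function, $|\Lambda_n^*(x,y)|\le c\|\hA\|_\infty$. If
$\rho:=\rho(x,y)=|\arccos x_\ell-\arccos y_\ell|\ge72/n$, then
\begin{equation}\label{transfer}
|\Lambda_n^*(x,y)|\le\frac c{n^d\rho}\sup\big\{V(z)|F_\ell(z)|:z\in U_n^d,\ |1-z_\ell|\ge\rho/24\big\}.
\end{equation}
Here $c$ depends only on $\a$, $\b$ and $d$.
\end{proposition}

\noindent{\bf Proof.}
Using \eqref{rep-PP} in every variable, we write $n^d\Lambda_n^*(x,y)$ as the integral of $\sum_\nu\hA(\nu/n)z^\nu$
against a product measure. The first claim then follows from \eqref{geom}. For the second, sum by parts in
$\nu_\ell$, and use \eqref{rep-K} in the $\ell$th variable and \eqref{rep-PP} in the others.
$\qed$

\subsection{Smooth cutoff functions}

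\begin{lemma}\label{lem:diff}
Let $\ha\in C^k[0,\infty)$, $k\ge1$, $\supp\ha\subset[0,2]$, and
$f(z):=\sum_{j\ge0}[\ha(\frac jn)-\ha(\frac{j+1}n)]z^j$, $z\in U_n$.

$(i)$ If $\ha^{(m)}(0)=0$ for $1\le m\le k-1$, then, with an absolute constant $c$,
$$
(n|1-z|)^{k-1}v_n(z)|f(z)|\le ce^{7k}\|\ha^{(k)}\|_\infty.
$$

$(ii)$ If $\ha^{(m)}(0)=0$ for $1\le m\le k-2$, then $(n|1-z|)^{k-1}|f(z)|\le c(k)\|\ha^{(k)}\|_\infty$.
\end{lemma}

\noindent{\bf Proof.}
In this proof we extend $\ha$ to $t<0$ by the constant $\ha(0)$. Then
$(1-z)^{k-1}f(z)=-\sum_{0\le j<2n+k}\Delta_jz^j$, where $\Delta_j$ is the $k$th difference of $\ha$ at the points
$(j-k+1)/n,\dots,(j+1)/n$.

In case (i), $\ha^{(k-1)}$ is Lipschitz on $\RR$. Hence $|\Delta_j|\le n^{-k}\|\ha^{(k)}\|_\infty$, and we apply \eqref{geom}.
In case (ii) we may assume $k\ge2$. The same bound holds for $j\ge k-1$. Since $\ha^{(k-2)}$ is Lipschitz on $\RR$, the
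remaining $k-1$ differences are at most $2n^{1-k}\|\ha^{(k-1)}\|_\infty\le4n^{1-k}\|\ha^{(k)}\|_\infty$.
$\qed$

\begin{theorem}\label{thm:Ck}
Let $\a_j,\b_j>-1$, $k\ge1$, and let $\hA\in C^k[0,\infty)^d$ be a cutoff function such that for each $\ell$
\begin{equation}\label{bc}
D_\ell^m\hA(t)=0\quad\mbox{if}\quad t_\ell=0\quad\mbox{and}\quad1\le m\le k-2+\kappa_\ell.
\end{equation}
Then for $x,y\in[-1,1]^d$ and $n\ge1$
\begin{equation}\label{est-Ck}
|\Lambda_n(x,y)|\le\frac{c_k\,n^d\max_\ell\|D_\ell^k\hA\|_\infty}{\sqrt{W(n;x)}\sqrt{W(n;y)}}\big(1+n\rho(x,y)\big)^{-k},
\end{equation}
where $c_k=c(k,\a,\b,d)$. If the derivatives in \eqref{bc} vanish for $1\le m\le k-1$, then one can take
$c_k=c(\a,\b,d)c_0^k$ with an absolute constant $c_0\ge1$.
\end{theorem}

\noindent{\bf Proof.}
If $n\rho(x,y)<72$, use the first claim of Proposition~\ref{prop:transfer} and
$\|\hA\|_\infty\le2^k\|D_1^k\hA\|_\infty$. Otherwise, apply Lemma~\ref{lem:diff} in the $\ell$th variable and \eqref{geom}
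with $k=0$ in the others. This gives
$$
V(z)|F_\ell(z)|\le c(k)n^{d-1}(n|1-z_\ell|)^{1-k}\|D_\ell^k\hA\|_\infty,
$$
with $c(k)=ce^{7k}$ when part (i) of the lemma applies. Now \eqref{est-Ck} follows from \eqref{transfer}.
$\qed$

\smallskip
For a sequence $M=(M_k)_{k\ge0}$ with $M_k\ge1$, denote $\omega_M(r):=\inf_{k\ge0}M_kr^{-k}$.

\begin{corollary}\label{cor:subexp}
Let $\a_j,\b_j>-1$ and let $\hA$ be admissible of first kind, with
$\|D_j^k\hA\|_\infty\le\gamma\tilde\gamma^kM_k$ for all $j$ and $k\ge0$, where $\tilde\gamma\ge1$.
Then $\hA$ localizes at the rate $\omega_M(r/(c_0\tilde\gamma))$.
In particular, if $M_0=1$ and $M_k=k!\cL(k-1)^k$ with $\cL\ge1$ nondecreasing, then
\begin{equation}\label{subexp}
|\Lambda_n^*(x,y)|\le c\gamma\exp\Big\{-\frac{n\rho(x,y)}{ec_0\tilde\gamma\,\cL(n\rho(x,y))}\Big\}.
\end{equation}
\end{corollary}

\noindent{\bf Proof.}
Let $r:=n\rho(x,y)$. By Theorem~\ref{thm:Ck} and Proposition~\ref{prop:transfer},
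$|\Lambda_n^*|\le c\gamma M_k(c_0\tilde\gamma/r)^k$ for all $k\ge0$. For \eqref{subexp} choose
$k:=\lfloor r/(ec_0\tilde\gamma\cL(r))\rfloor\le r$. Then $M_k\le(k\cL(r))^k$, and the bound is at most $c\gamma e^{-k}$.
$\qed$

\smallskip
Estimate \eqref{subexp} is that of \cite[Theorem~4.2]{IPX2}. The proof there needs the Second Boundary Condition,
as explained in \cite[Remarks~2.8 and 3.3]{IPX2}.

\subsection{Cutoff functions with decaying Fourier transform}

\begin{theorem}\label{thm:Fourier}
Let $\sigma>d$ and let the cutoff function $\hA$ satisfy \eqref{F}.

$(a)$ If $\a_j,\b_j>-1$ and $\hA$ obeys the Second Boundary Condition, then $\hA$ localizes with order $\sigma$.

$(b)$ If $\a_j,\b_j\ge-1/2$ and \eqref{M} holds for each $\ell$ with $\a_\ell+\b_\ell\ne-1$, then $\hA$ localizes
at the rate $(1+r)^{-\sigma}\ln^d(2+r)$.
\end{theorem}

\noindent{\bf Proof.}
By Proposition~\ref{prop:transfer} we may assume that $n\rho$, and hence $n$, is large, where
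$\rho:=\rho(x,y)$. We may also assume that $\ell=1$ in \eqref{transfer}. Take $z$ as in \eqref{transfer} and set $r:=n|1-z_1|$.
Then $3\le n\rho/24\le r\le3n$.

\smallskip
(a) It suffices to show that
\begin{equation}\label{goal-a}
V(z)|F_1(z)|\le cn^{d-1}r^{1-\sigma}.
\end{equation}
Let $c_*\le1$, and let $\chi\in C^\infty[0,\infty)$ equal $1$ on $[0,c_*/2]$ and $0$ on $[c_*,\infty)$.
Expanding $1=\prod_j[\chi(t_j)+(1-\chi(t_j))]$ and using the boundary condition, we get on $[0,\infty)^d$
$$
\hA(t)=\sum_{J\subset\{1,\dots,d\}}B_J(t_J)\prod_{j\notin J}\chi(t_j),\qquad
B_J(t_J):=\hA(t_J,0)\prod_{j\in J}(1-\chi(t_j)).
$$
Here $t_J:=(t_j)_{j\in J}$, and $B_J$ is extended by zero outside $[c_*/2,2]^J$. We treat each $J$ separately.

By continuity assume $z_j\ne0$, and for $j\in J$ write $z_j=e^{-(\tau_j+iu_j)/n}$ with $\tau_j\ge-6$, $|u_j|\le\pi n$.
Choose $\chi_1,\chi_2\in C^\infty(\RR)$ with $\supp\chi_1\subset[c_*/2,3]$, $\chi_1=1-\chi$ on $[0,2]$,
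$\supp\chi_2\subset[0,c_*]$ and $\int\chi_2=1$. Then $B_J(t_J)e^{-\tau\cdot t_J}$ is the integral of $\hA\eta_\tau$
over the variables $t_j$, $j\notin J$, where
$$
\eta_\tau(t):=\prod_{j\in J}\chi_1(t_j)e^{-\tau_jt_j}\prod_{j\notin J}\chi_2(t_j).
$$
Every derivative of $\eta_\tau$ is $O(e^{-c_*|\tau|/3})$. Convolving \eqref{F} with the Fourier transform of $\eta_\tau$,
we see that the Fourier transform of $B_J(t_J)e^{-\tau\cdot t_J}$ at $\xi\in\RR^J$ is
$O(e^{-c_*|\tau|/3}(1+\|\xi\|)^{-\sigma})$. As $\sigma>d$, the Poisson summation formula gives
\begin{equation}\label{Poisson}
|\Psi_J(z)|\le cn^{\#J}e^{-c_*|\tau|/3}(1+\|u\|)^{-\sigma},\qquad
\Psi_J(z):=\sum_{\nu\in\NN_0^J}B_J\Big(\frac\nu n\Big)z_J^\nu.
\end{equation}
Note that $v_n(z_j)\le1+|\tau_j|$ for $j\in J$.

If $1\notin J$, then \eqref{goal-a} for this term follows from \eqref{Poisson}, \eqref{geom} and
Lemma~\ref{lem:diff}(i), applied to $\chi$ with $k\ge\sigma$. If $1\in J$, taking differences in $\nu_1$ multiplies
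$\Psi_J$ by $1-1/z_1$, which has modulus $rn^{-1}e^{\tau_1/n}$. Since $r\le c(1+|\tau|)(1+\|u\|)$,
\eqref{goal-a} follows from \eqref{Poisson} and \eqref{geom} for $n\ge4/c_*$.

\smallskip
(b) Now $V=1$. Let $\cD(\zeta):=\sum_{k=0}^{2n-1}\zeta^k$. On $U_n$ we have
$|\cD(\zeta)|\le cn(1+n|\arg\zeta|)^{-1}$, and therefore
\begin{equation}\label{Dir}
\int_{-R}^R|\cD(z_je^{iv/n})|dv\le c(n+R)\ln(2+R),\quad R>0.
\end{equation}

{\em Case 1}: $\a_1+\b_1\ne-1$. In view of \eqref{transfer} it suffices to show that
\begin{equation}\label{goal-b}
|F_1(z)|\le cn^{d-1}r^{1-\sigma}\ln^d(2+r).
\end{equation}
By Fourier inversion,
$$
F_1(z)=\frac1{(2\pi)^d}\int_{\RR^d}a(u)(1-e^{iu_1/n})\prod_{j=1}^d\cD(z_je^{iu_j/n})\,du.
$$
Fix a small absolute constant $\eps>0$. By \eqref{F} and \eqref{Dir}, the shell $R/2<\|u\|\le R$ with
$R=2^l\eps r$, $l\ge1$, contributes at most
$$
cR^{-\sigma}\min\{1,R/n\}(n+R)^d\ln^d(2+R)\le cn^{d-1}r^{1-\sigma}2^{l(d-\sigma)}l^d\ln^d(2+r).
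$$
The sum over $l$ obeys \eqref{goal-b}.

On the cube $\|u\|\le\eps r$ we use the identity
$$
(1-e^{iv/n})\cD(z_1e^{iv/n})=(1-z_1^{2n}e^{2iv})\Phi(v),\qquad\Phi(v):=\frac{1-e^{iv/n}}{1-z_1e^{iv/n}}.
$$
For complex $|v|\le2\eps r$ we have $|1-e^{iv/n}|\le c\eps|1-z_1|$. So, $\eps$ being small, $\Phi$ is analytic and
bounded by $1$ there. Also, $\Phi(0)=0$. Let $N$ be the largest integer less than $\sigma-1$. Then
$$
\Phi(v)=\sum_{m=1}^N\lambda_m(v/r)^m+O\big((|v|/r)^{\sigma-1}\big),\quad|v|\le\eps r,\quad|\lambda_m|\le c.
$$
The function $t\mapsto\int_\RR a(u)e^{iu_1t}du_1$ is in $C^N$ and vanishes for $t\ge2$. Together with \eqref{M} this shows that
$$
\int_\RR a(u)(1-z_1^{2n}e^{2iu_1})(u_1/r)^mdu_1=0,\quad1\le m\le N.
$$
By \eqref{F}, the same integrals over $|u_1|\le\eps r$ are then $O(r^{1-\sigma})$. The remainder of $\Phi$ contributes
$O(r^{1-\sigma}\ln(2+r))$. Both bounds are uniform in $u'$, and integration over $\|u'\|\le\eps r$ by means of \eqref{Dir}
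completes the proof of \eqref{goal-b}.

{\em Case 2}: $\a_1=\b_1=-1/2$. Let $x_1=\cos\theta$, $y_1=\cos\ph$ and
$\Psi(t):=\sum_{\nu'}\hA(t,\nu'/n)(z')^{\nu'}$, $t\in\RR$. The explicit form of the Chebyshev polynomials,
\eqref{rep-PP} in the other variables, and Poisson's formula give
$$
|\Lambda_n^*(x,y)|\le cn^{1-d}\sup_{z'\in U_n^{d-1}}\sum_\pm\sum_{l\in\ZZ}\big|\widehat\Psi(n(\theta\pm\ph+2\pi l))\big|,
$$
where $\widehat\Psi(v)=(2\pi)^{1-d}\int a(v,u')\prod_{j\ge2}\cD(z_je^{iu_j/n})du'$. By \eqref{F} and \eqref{Dir},
$$
|\widehat\Psi(v)|\le c|v|^{-\sigma}(n+|v|)^{d-1}\ln^{d-1}(2+|v|),\quad|v|\ge1.
$$
Since $|\theta\pm\ph+2\pi l|\ge\rho$ and $\sigma>d$, the claim follows.
$\qed$

\section{Necessary conditions for localization}\label{necessary}

\subsection{The converse theorem}

We recover $a$ from the kernels by rescaling at the center of the cube. For $X\in\RR^d$ denote by $x_n(X)$ the point with
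coordinates $\cos(\pi/2+X_j/n)$.

\begin{lemma}\label{lem:limit}
For any cutoff function, $n^{-d}\Lambda_n(x_n(X),x_n(Y))\to(2\pi)^{-d}a(X-Y)$ as $n\to\infty$, locally uniformly in $X$, $Y$.
\end{lemma}

\noindent{\bf Proof.}
In one variable, Darboux's formula \cite[Theorem~8.21.8]{Sz} gives
\begin{equation}\label{Darboux}
\tP_k(x_n(X))=\sqrt{\frac2\pi}\cos\Big(\frac{k\pi}2+\frac{kX}n+\frac{(\b-\a)\pi}4\Big)+O\Big(\frac1{k+1}\Big)
\end{equation}
for $0\le k\le4n$ and bounded $X$. So, up to $O(1/(k+1))$, the product $\pi\tP_k(x_n(X))\tP_k(x_n(Y))$ equals
$$
\cos\frac{k(X-Y)}n+(-1)^k\cos\Big(\frac{k(X+Y)}n+\frac{(\b-\a)\pi}2\Big).
$$
Insert this in \eqref{def-Lambda}. The errors contribute $o(n^d)$. By the uniform continuity of $\hA$, so do all sums
containing an alternating factor. What is left is a Riemann sum for
$\pi^{-d}\int_{[0,2]^d}\hA(t)\prod_j\cos(t_j(X_j-Y_j))dt=(2\pi)^{-d}a(X-Y)$.
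$\qed$

\smallskip
The boundary conditions come from the fact that the multiplier $k^m$ is not a local operator.

\begin{lemma}\label{lem:nonlocal}
Let $d=1$, $\a+\b\ne-1$ and $m\in\NN$. There exist real $f_1,f_2\in C^\infty[-1,1]$ with disjoint supports such that
$\sum_kk^m\langle f_1,\tP_k\rangle\langle f_2,\tP_k\rangle\ne0$, the inner products being those of $L^2(w)$.
\end{lemma}

\noindent{\bf Proof.}
The Jacobi coefficients of a smooth function decay rapidly. Hence $Tf:=\sum_kk^m\langle f,\tP_k\rangle\tP_k$ defines a
continuous operator from $C^\infty[-1,1]$ to $C[-1,1]$. Suppose the lemma is false. Then $Tf$ vanishes near $1$ whenever
$f$ does. The distribution $f\mapsto Tf(1)$ is thus supported at $1$, and so $Tf(1)=\sum_{l=0}^N\lambda_lf^{(l)}(1)$.
For $f=P_k$ this reads, by \cite[(4.21.2)]{Sz},
$$
k^m=\sum_{l=0}^N\lambda_l\prod_{j=0}^{l-1}\frac{(k-j)(k+\a+\b+1+j)}{2(\a+1+j)}.
$$
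The polynomial on the right is invariant under $k\mapsto-k-\a-\b-1$, while $k^m$ is not.
$\qed$

\begin{theorem}\label{thm:nec}
Let $\a_j,\b_j>-1$ and let $\hA$ be a cutoff function.

$(a)$ If $\hA$ localizes at the rate $\omega$, then $|a(u)|\le c\,\omega(\|u\|)$.

$(b)$ If $\hA$ localizes with order $\sigma>d$ and $\a_\ell+\b_\ell\ne-1$, then \eqref{M} holds.

$(c)$ If $\hA\in C^k[0,\infty)^d$ localizes with order $k$ and $\a_\ell+\b_\ell\ne-1$, then $D_\ell^m\hA(t)=0$ for
$t_\ell=0$ and $1\le m\le k-2$.
\end{theorem}

\noindent{\bf Proof.}
Part (a) follows from Lemma~\ref{lem:limit}, because $n\rho(x_n(u),x_n(0))=\|u\|$ for large $n$.

We prove (b) and (c) together, with $\ell=1$ and with $\sigma:=k$ in (c). For $h\in C_0^\infty((0,2)^{d-1})$ put
$$
g(t):=\int\hA(t,t')h(t')dt',\qquad g_n(t):=n^{1-d}\sum_{\nu'}\hA\Big(t,\frac{\nu'}n\Big)h\Big(\frac{\nu'}n\Big).
$$
(If $d=1$, then $g=g_n=\hA$.) In case (b), \eqref{F} holds by (a), and for $0\le m<\sigma-1$
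\begin{equation}\label{g-der}
g^{(m)}(t)=\frac1{(2\pi)^d}\int_{\RR^d}(iu_1)^me^{iu_1t}a(u)\widehat h(-u')\,du.
\end{equation}
So in both cases $g\in C^m[0,\infty)$ for $m<\sigma-1$. Moreover,
\begin{equation}\label{gn-g}
\|g_n-g\|_\infty\le cn^{1-\sigma}.
\end{equation}
In case (c) this follows from the Euler-Maclaurin formula, used in one variable at a time.
In case (b) it follows from Poisson's formula, since the Fourier transform of $\hA(t,\cdot)h$ is
$O((1+\|u'\|)^{1-\sigma})$ uniformly in $t$, and $\sigma-1>d-1$.

Let $H_n(x',y')$ be the kernel \eqref{def-Lambda} induced by $h$ in the last $d-1$ variables.
In these variables the measure $w(x')W(n;x')^{-1}dx'$ gives mass $O(n^{1-d})$ to every $\rho$-ball of radius $1/n$.
Hence Theorem~\ref{thm:Ck}, with order $d$, implies
$$
\iint\frac{|H_n(x',y')|}{\sqrt{W(n;x')W(n;y')}}\,w(x')w(y')\,dx'dy'\le c.
$$
In the first variable, $\int_{-1}^1w(x_1)W(n;x_1)^{-1/2}dx_1\le c$.

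Take real $f_1,f_2\in C^\infty[-1,1]$ with disjoint supports and set
$b_j:=\langle f_1,\tP_j\rangle\langle f_2,\tP_j\rangle$, with parameters $(\a_1,\b_1)$.
These numbers decay rapidly and $\sum_jb_j=\langle f_1,f_2\rangle=0$.
The integral of $\Lambda_n(x,y)f_1(x_1)f_2(y_1)H_n(x',y')$ against $w(x)w(y)\,dxdy$ equals $n^{d-1}\sum_jb_jg_n(j/n)$.
By the assumed localization and the last two estimates, it is $O(n^{d-\sigma})$. In view of \eqref{gn-g},
$$
\sum_{j=0}^\infty b_j\big[g(j/n)-g(0)\big]=O(n^{1-\sigma}).
$$
Suppose $g^{(m)}(0)\ne0$ for some $1\le m<\sigma-1$, and take the least such $m$. Then $|g(t)-g(0)|\le ct^m$.
Multiplying by $n^m$ and letting $n\to\infty$, we obtain $\sum_jb_jj^m=0$ for all such $f_1,f_2$.
This contradicts Lemma~\ref{lem:nonlocal}. Therefore,
\begin{equation}\label{flat}
g^{(m)}(0)=0,\quad1\le m<\sigma-1.
\end{equation}
As $h$ is arbitrary, (c) follows.

For (b), fix $v'\in\RR^{d-1}$ and let $h_0(t'):=\prod_{j\ge2}\cos(v_jt_j)$ on $[0,2]^{d-1}$ and $h_0:=0$ elsewhere.
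Approximate $h_0$ in $L^1$ by products $h$ of functions in $C_0^\infty(0,2)$ of uniformly bounded variation. Then
$|\widehat h(u')|\le c\prod_{j\ge2}(1+|u_j|)^{-1}$. By \eqref{F} and dominated convergence, \eqref{g-der} and \eqref{flat} persist
for $h_0$. But for $h_0$ the function $g(t)$ is a nonzero constant multiple of $\int_\RR a(u_1,v')e^{iu_1t}du_1$.
So \eqref{flat} becomes \eqref{M}.
$\qed$

\smallskip
We can now state the characterizations.

\begin{theorem}\label{thm:iff}
Let $\a_j,\b_j>-1$ and let $\hA$ be a cutoff function.

$(a)$ If $\hA$ obeys the Second Boundary Condition and $\sigma>d$, then $\hA$ localizes with order $\sigma$ if and only if
\eqref{F} holds.

\noindent
Assume from now on that $\a_j+\b_j\ne-1$ for all $j$.

$(b)$ If $\a_j,\b_j\ge-1/2$ and $\hA\in C^k$, then $\hA$ localizes with order $k$ if and only if \eqref{bc} holds.

$(c)$ $\hA$ localizes with every order if and only if it is admissible of first kind.

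$(d)$ Suppose $M_k\ge1$ and $M_{k+1}\le c^{k+1}M_k$ for $k\ge0$. Then $\hA$ localizes at the rate $\omega_M(\delta r)$ for some
$\delta>0$ if and only if it is admissible of first kind and $\|D_j^k\hA\|_\infty\le C^{k+1}M_k$ for some $C$ and all $j$, $k$.
\end{theorem}

\noindent{\bf Proof.}
The sufficiency was proved in \S\ref{sufficient}, and the necessity follows from Theorem~\ref{thm:nec}.
In (c) and (d), $a$ decays rapidly, so $\hA\in C^\infty$ and Theorem~\ref{thm:nec}(c) applies for all $k$.
In (d) we also have $|a(u)|\le cM_{k+d+1}(\delta\|u\|)^{-k-d-1}$, and Fourier inversion gives
$\|D_j^k\hA\|_\infty\le c^{k+1}M_{k+d+1}\le C^{k+1}M_k$.
$\qed$

\subsection{Sharpness}

The order $k$ in Theorem~\ref{thm:Ck} is optimal. Indeed, let $0\le\eta\in C_0^\infty((0,2)^d)$, $\eta\ne0$.
Then $\hA(t):=\eta(t)\sum_{j\ge1}j^{-2}2^{-jk}\cos(2^jt_1)$ is in $C^k$, and $a(2^je_1)\sim j^{-2}2^{-jk}$ for large $j$.
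By Theorem~\ref{thm:nec}(a) it localizes with no order above $k$. We next show that Theorem~\ref{thm:Fourier} is sharp as well.

\begin{theorem}\label{thm:sharp}
Let $\sigma>d$. Suppose every cutoff function satisfying \eqref{F} and, for all $\ell$, \eqref{M} localizes at a rate $\omega>0$.
Then for large $r$:

$(a)$ $\omega(r)\ge cr^{-\sigma}\ln^dr$, if $\a_j+1/2\notin\ZZ$ for all $j$;

$(b)$ $\omega(r)\ge cr^{-\sigma+|\a_1+1/2|}$, if $\a_1<-1/2$.

\noindent
Furthermore, Theorem~\ref{thm:Fourier}$(a)$ is false for every $0<\sigma\le d$.
\end{theorem}

\noindent{\bf Proof.}
The cutoff functions in question form a Banach space with norm $\|\hA\|_*:=\sup_u(1+\|u\|)^\sigma|a(u)|$, which dominates
$\|\hA\|_\infty$. By the uniform boundedness principle, $|\Lambda_n^*(x,y)|\le c\|\hA\|_*\omega(n\rho(x,y))$.

Let $\hA\in C^\infty$ vanish near the coordinate planes, so that \eqref{M} holds. Take $x_j=\cos(X_j/n)$ and $y_j=\cos(Y_j/n)$ with
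$X_j,Y_j\ge1$, and let $n\to\infty$. The Mehler-Heine formula \cite[Theorem~8.1.1]{Sz} gives
\begin{equation}\label{Bessel}
\Big|\int_{[0,2]^d}\hA(t)\prod_{j=1}^d\phi_j(t_jX_j)\phi_j(t_jY_j)\,dt\Big|\le c\|\hA\|_*\,\omega(\|X-Y\|),
\end{equation}
where $\phi_j(t):=\sqrt t\,J_{\a_j}(t)$ and $c$ does not depend on $X$, $Y$.

(a) Let $\chi\in C^\infty[0,\infty)$ be nonincreasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $r\ge2$ set
$$
\eta_r(t):=\chi(t)-\chi(rt),\qquad g_r(t):=\eta_r(t)\frac{\sin3rt}t,\qquad\hA(t):=r^{-\sigma}\prod_{j=1}^dg_r(t_j).
$$
Consider
$$
2\int_0^\infty g_r(t)\cos(ut)\,dt=\sum_\pm\int_0^\infty\eta_r(t)\sin((3r\pm u)t)\frac{dt}t.
$$
This is bounded uniformly in $r$ and $u$, because the sine integral is bounded and $\eta_r$ has variation at most $2$.
For $|u|\ge6r$ and any $k\ge1$ it is $O((r/|u|)^k)$, by integration by parts. Hence $\|\hA\|_*\le c$.

On the other hand, the asymptotics of the Bessel functions give
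$$
\pi\phi_j(t)\phi_j(2t)=\cos t+\cos(3t-\pi\a_j-\pi/2)+O(1/t),\quad t\ge1.
$$
It follows that
$$
\int_0^2g_r(t)\phi_j(rt)\phi_j(2rt)\,dt=\frac{\cos\pi\a_j}{2\pi}\ln r+O(1).
$$
Now (a) follows from \eqref{Bessel} with $X_j=r$, $Y_j=2r$.

(b) Pick $0\le\eta\in C_0^\infty(0,2)$, $\eta\ne0$, supported where $\phi_1>0$. The function
$\hA(t):=r^{1-\sigma}\eta(rt_1)\prod_{j\ge2}\eta(t_j)$ satisfies $\|\hA\|_*\le c$.
For $X=(1,\dots,1)$ and $Y=(r,1,\dots,1)$, the left side of \eqref{Bessel} equals
$cr^{-\sigma}\int\eta(t)\phi_1(t/r)\phi_1(t)dt\sim r^{-\sigma-\a_1-1/2}$. This bounds $\omega(r-1)$ from below, as required.

For the last claim, consider the Banach space of cutoff functions supported in $[1/2,2]^d$ with norm
$\|\hA\|_\infty+\sup_u(1+\|u\|)^d|a(u)|$. Let $\eta\in C_0^\infty(\RR^d)$, $0\le\eta\le\eta(0)=1$. The Fourier transform of
$\eta_N(t):=N^{-1}\sum_{l=N+1}^{2N}\eta(2^lt)$ is $O(N^{-1}(1+\|u\|)^{-d})$.
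Fix $x:=(0,\dots,0)$ and $y:=(\frac12,\dots,\frac12)$. Given $n$, the function
$$
\hA(t):=\sum_{\nu\in[n,3n/2]^d}\tP_\nu(x)\tP_\nu(y)\,\eta_N\Big(t-\frac\nu n\Big)
$$
has norm at most $c$ once $N=N(n)$ is large. By Darboux's formula, for large $n$,
$\Lambda_n(x,y)=\sum_{\nu\in[n,3n/2]^d}\tP_\nu(x)^2\tP_\nu(y)^2\ge cn^d$.
Thus the norms of the functionals $\hA\mapsto n^\sigma\Lambda_n^*(x,y)$ are unbounded. Consequently, some element of this space does not
localize with order $\sigma$.
$\qed$

\section{Application to nonlinear approximation from needlets}\label{nonlinear}

We recall the setting of \cite[\S9]{IPX2}. Let $\a_j,\b_j\ge-1/2$ and let $\hA\ge0$ be an admissible cutoff function of
type (c). We shall only use that $\hA\ge0$ is admissible, $\hA\not\equiv0$, and $\hA=0$ near the origin.
The needlets of level $j\ge1$ are positive multiples of $\Lambda_n(\cdot,\xi)$, where $n=2^{j-1}$ and the coordinates of $\xi$ are
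zeros of the respective Jacobi polynomials of degree $4n$. Let $\Sigma_N$ be the set of linear combinations of at most $N$ needlets.

For $0<p<\infty$, $s>0$ and $1/\tau:=s/d+1/p$, the Besov space $B^s_\tau$ is defined by
$$
\|f\|_{B^s_\tau}^\tau:=\sum_{j=0}^\infty2^{sj\tau}\big\|W(2^j;\cdot)^{-s/d}\,\Phi_jf\big\|_\tau^\tau.
$$
Here $\Phi_0$ is the projector onto constants, and for $j\ge1$ the operator $\Phi_j$ multiplies the $\nu$th Jacobi coefficient by
$\hat B(\nu/2^{j-1})$. By \cite[Theorem~8.3]{IPX2}, all permitted choices of $\hat B$ give equivalent quasi-norms.
We take $\hat B(t):=\prod_j\chi(t_j)-\prod_j\chi(2t_j)$, where $\chi\in C^\infty$ equals $1$ on $[0,1]$, decreases strictly on $[1,2]$,
and vanishes on $[2,\infty)$. Then $f=\sum_j\Phi_jf$ for polynomials $f$.

The problem posed in \cite[(9.3)]{IPX2} is to prove that
$\|g\|_{B^s_\tau}\le cN^{s/d}\|g\|_p$ for $g\in\Sigma_N$ and $1<p<\infty$.

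\begin{theorem}\label{thm:Bernstein}
For every such needlet system and all $d\ge1$, $0<p<\infty$ and $s>0$,
$$
\lim_{N\to\infty}N^{-s/d}\sup_{0\ne g\in\Sigma_N}\frac{\|g\|_{B^s_\tau}}{\|g\|_p}=\infty.
$$
\end{theorem}

Gribonval and Nielsen \cite{GN} showed that localization of a frame does not by itself imply a Bernstein estimate.
Nielsen \cite{Ni} recently disproved such estimates for Gaussian and rational kernels on $\RR^d$, $d\ge2$, by using coalescing centers.
In our case the centers are fixed and separated. We use instead that the needlets are band limited and oversampled, which
allows a block of them to imitate translates far outside the block. This effect is known as superoscillation \cite{Be}.
Complex coefficients may be used, since the needlets are real and one can pass to real or imaginary parts.

\begin{lemma}\label{lem:super}
Let $0<b\le2$ and $K,k\in\NN$. There exist $c,\eps>0$ with the following property. For $m\in\NN$, $L:=Km$ and $\lambda\in[-L,L]$,
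there is a trigonometric polynomial $T(t)=\sum_{|l|\le m}\gamma_le^{i\pi lt/4}$ such that $f(t):=e^{-L(b-t)+i\lambda t}$ satisfies
$$
\|f-T\|_{C^k[-b,b]}\le ce^{-\eps m/3}.
$$
\end{lemma}

\noindent{\bf Proof.}
The odd function $t(y):=\frac8\pi\arcsin(y\sin\frac{\pi b}8)$ is analytic for $|y|<\sqrt2$ and maps $[-1,1]$ onto $[-b,b]$ with $t'>0$.
On the ellipse $y=\cos(\ph+i\eps)$, $0<\eps\le1/2$, we have
$$
|t(y)-t(\cos\ph)|\le c(\eps|\sin\ph|+\eps^2),\qquad b-t(\cos\ph)\ge c'\sin^2\ph.
$$
Therefore,
$$
\ln|f(t(y))|\le L\big(-c'\sin^2\ph+2c\eps|\sin\ph|+2c\eps^2\big)\le c_1L\eps^2
$$
with $c_1=c_1(b)\ge1$. Choose $\eps:=1/(2c_1K)$, so that $c_1L\eps^2=\eps m/2$.

Write $f(t(y))=f_0(y)+\cos(\pi t(y)/8)f_1(y)$ with $f_0$ even and $f_1$ odd. Both are analytic and bounded by $ce^{\eps m/2}$ inside the
ellipse. Hence their $j$th Chebyshev coefficients are $O(e^{\eps m/2-\eps j})$. Truncate both Chebyshev series at degree $m$.
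By Markov's inequality the error in $C^k$ is at most $c\sum_{j>m}j^{2k}e^{\eps m/2-\eps j}\le ce^{-\eps m/3}$.
The result is an even polynomial in $\sin(\pi t/8)$ plus $\cos(\pi t/8)$ times an odd one, and this has the required form.
$\qed$

\smallskip
We next treat the Euclidean model. Let $V_m$ be the span of $a(\cdot-\pi l/4)$, $l\in\ZZ^d$, $\|l\|\le m$, and set
$$
E_m:=\sup_{0\ne G\in V_m}\|G\|_{L^\tau(\RR^d)}/\|G\|_{L^p(\RR^d)}.
$$

\begin{proposition}\label{prop:model}
We have $m^{-s}E_m\to\infty$ as $m\to\infty$.
\end{proposition}

\noindent{\bf Proof.}
Denote by $|G|_q$ the $\ell^q$ (quasi-)norm of the restriction of $G$ to the lattice $\frac\pi4\ZZ^d$. For Schwartz functions with spectrum in
$[-2,2]^d$, the Plancherel-P\'olya theorem \cite{PP} gives $|G|_q\sim\|G\|_{L^q(\RR^d)}$, $0<q<\infty$.

Let $b:=\max\{t_1:t\in\supp\hA\}$. Fix $K\in\NN$, put $L:=Km$, and define
\begin{gather*}
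G_0(X):=\int_{\RR^d}e^{-L(b-t_1)}\hA(t)e^{-iX\cdot t}dt,\\
Q:=\{\pi l/4:l\in\ZZ^d,\ |l_1|\le L,\ \|l'\|\le m\}.
\end{gather*}
Since $\hA\ge0$, for each $\delta>0$ we have $G_0(0)\ge c(\delta)e^{-\delta L}$. For arbitrary signs let
$$
G:=\sum_{Y\in Q}\pm G_0(\cdot-Y),\qquad H:=\Big(\sum_{Y\in Q}|G_0(\cdot-Y)|^2\Big)^{1/2}.
$$
In the integral for $G_0(\cdot-Y)$ replace $e^{-L(b-t_1)+iY_1t_1}$ by the polynomial $T(t_1)$ from Lemma~\ref{lem:super}, with $k>d/\tau$.
This produces an element of $V_m$, and the error is $O(m^ke^{-\eps m/3}(1+\|X\|)^{-k})$. So for each choice of signs there is $\tilde G\in V_m$ with
$$
|G-\tilde G|_p\le|G-\tilde G|_\tau\le\delta_m:=c(K)m^{k+d}e^{-\eps m/3}.
$$
Consequently,
$$
|G|_\tau\le cE_m(|G|_p+\delta_m)+c\delta_m.
$$
Here and below $c$ is independent of $K$ and $m$. Raise this to the power $\tau$ and average over the signs.
Khintchine's inequality and H\"older's inequality (recall $\tau<p$) give the same estimate with $H$ in place of $G$.
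Now $\delta_m=o(G_0(0))$ as $m\to\infty$, and $G_0(0)\le|H|_p\le|H|_\tau$. Hence, for $m\ge m_0(K)$,
\begin{equation}\label{H-Bern}
|H|_\tau\le cE_m|H|_p\le cE_m|H|_\tau^{\tau/p}|H|_\infty^{1-\tau/p}.
\end{equation}

Let $H$ attain its maximum over the lattice at $X^0$. The box $X^0+Q$ is the union of $2^d$ lattice boxes with a vertex at $X^0$.
One of them, $Q'$, satisfies $\sum_{X\in Q'}|G_0(X)|^2\ge2^{-d}|H|_\infty^2$. For every $X\in Q'$ we have $Q'\subset X+Q$, and hence
$H(X)\ge2^{-d/2}|H|_\infty$. As $\#Q'\ge Km^d$, it follows that $|H|_\infty\le c(Km^d)^{-1/\tau}|H|_\tau$.
Inserting this in \eqref{H-Bern}, we obtain
$$
E_m\ge c(Km^d)^{1/\tau-1/p}=cK^{s/d}m^s,\quad m\ge m_0(K).
$$
Since $K$ is arbitrary, the proof is complete.
$\qed$

\medskip\noindent
{\bf Proof of Theorem~\ref{thm:Bernstein}.}
Fix $0\ne G=\sum_{\|l\|\le m}\gamma_la(\cdot-\pi l/4)$ and let $n\to\infty$ through powers of $2$.
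Apply \eqref{Darboux} with $k=4n$ and consider the sign changes. We find $Y^0\in\RR^d$ and needlet centers
$\xi_{n,l}=x_n(Y_{n,l})$, at the level corresponding to $n$, such that $Y_{n,l}\to Y^0+\pi l/4$. Set
$$
g_n:=\Big(\frac{2\pi}n\Big)^d\sum_{\|l\|\le m}\gamma_l\Lambda_n(\cdot,\xi_{n,l})\in\Sigma_{(2m+1)^d}.
$$
By Lemma~\ref{lem:limit}, $g_n(x_n(X))\to G(X-Y^0)$. For $\|X\|\le\pi n/2$ we have $W(n;x_n(X))^{-1}\le c(1+\|X\|)^c$.
So Theorem~\ref{thm:Ck} gives $|g_n(x_n(X))|\le c_k(1+\|X\|)^{-k}$ for every $k$.
In the variable $X$, the measure $n^dw(x)dx$ has a bounded density which tends to $1$. By dominated convergence,
$$
n^{d/q}\|g_n\|_q\to\|G\|_{L^q(\RR^d)},\quad q=p,\tau.
$$

Since $\hA$ vanishes near the origin, $g_n=\sum_j\Phi_jg_n$, where only a bounded number of terms, with $2^j\sim n$, are nonzero.
Also $W(2^j;\cdot)\le c$. Therefore, $\|g_n\|_{B^s_\tau}\ge cn^s\|g_n\|_\tau$, with $c$ independent of $G$ and $m$.
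Using $s=d/\tau-d/p$, we conclude that
$$
\sup_{0\ne g\in\Sigma_N}\frac{\|g\|_{B^s_\tau}}{\|g\|_p}\ge cE_m\quad\mbox{for}\quad N\ge(2m+1)^d.
$$
It remains to take the largest such $m$ and apply Proposition~\ref{prop:model}.
$\qed$

\begin{remark}
{\rm Let $\sigma_k(f)_p$ be the error of best $L^p(w)$-approximation from $\Sigma_k$, with $\Sigma_0:=\{0\}$. For $g\in\Sigma_N$ we have
$\sum_{k\ge0}(k+1)^{s\tau/d-1}\sigma_k(g)_p^\tau\le cN^{s\tau/d}\|g\|_p^\tau$. Hence Theorem~\ref{thm:Bernstein} also shows that the quasi-norm of
the corresponding approximation space does not control $\|\cdot\|_{B^s_\tau}$.}
\end{remark}

\section{Discussion}\label{discussion}

For rough cutoff functions which do not obey the Second Boundary Condition, we have not given a necessary and sufficient condition for the
exact order $\sigma$. Any such condition must depend on the Jacobi parameters. Indeed, if all $\a_j=\b_j=-1/2$, then \eqref{F} with $\sigma>d$
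suffices by Poisson's formula. In the Legendre case even \eqref{F} and \eqref{M} together do not, by Theorem~\ref{thm:sharp}(a).
When some parameter is below $-1/2$, the loss for such functions is at least a power of $r$, and we have not determined its exact size.

Theorem~\ref{thm:Bernstein} does not give the true growth of the Bernstein constants. Finally, we have treated only the cube.
The other product domains in \cite{IPX2} would require analogues of Theorem~\ref{thm:rep} for the respective projection kernels.

\end{document}
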